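\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Exp}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\D}{\mathrm d}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
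\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Averaging without continuity]{Averaging without continuity: sharp thresholds for ergodicity and steady-state approximations under fast regime switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Markov-modulated birth-death processes with rates of order $n$ and an environment that switches at rate $n^\alpha$. The rates may be discontinuous, as they are under optimal scheduling. We first show that a Foster--Lyapunov inequality for the averaged drift implies exponential ergodicity when the discontinuities are $o(n^\kappa)$, where $\kappa=\max\{1-\frac\alpha2,\frac34,\frac14+\frac\alpha2\}$, and that this order is optimal. For multiclass many-server queues with positive safety staffing, all work-conserving Markov policies are stable if $\alpha>\frac32$. For each $\alpha<\frac32$, giving priority to the class with the most jobs can make the queue transient. This disproves an earlier assertion that $\alpha\ge1$ suffices. We then obtain steady-state diffusion approximations with no continuity of the drift, for $\alpha>\frac12$, with error $O(n^{-1/2})$ when $\alpha\ge1$. The error bound is uniform over policies. It yields a bounded optimality gap for long-run average scheduling in the Halfin--Whitt regime, with or without modulation. The proofs rest on an entropy production inequality.
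\end{abstract}

\maketitle

\section{Introduction}

Birth-death processes modulated by a fast Markov chain are standard models of large service systems in a changing environment. Functional limit theorems for infinite-server queues of this kind are in \cite{ABMT,JMTW}, and many-server scheduling is studied in \cite{ADPZ}. The long-run behavior of a general class of such processes was taken up in \cite{APZ}. There the rates are of order $n$, the environment switches at rate $n^\alpha$, and the state fluctuates on the scale $n^\beta$, with $\beta=\max\{\frac12,1-\frac\alpha2\}$. Theorem~2.1 of \cite{APZ} transfers a Foster--Lyapunov inequality from the averaged process to the modulated one, if the rates are Lipschitz up to jumps of size $n^{\alpha/2}$. Theorem~2.2 of \cite{APZ}, which extends \cite{Gur}, approximates the steady state by that of a diffusion, if the rates are Lipschitz.

These hypotheses exclude most scheduling policies. With linear holding costs, the optimal controls of the limiting diffusion switch between priority rules across surfaces in the state space \cite{AMR,ABP}, and the resulting rates are discontinuous. One would like a theory that holds uniformly over policies. Without modulation, uniform stability was proved in \cite{AHP}. With modulation, the remark following Corollary~2.1 in \cite{APZ} asserts it without proof for $\alpha\ge1$, and notes that some restriction on the discontinuities is needed for $\alpha<1$.

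In this paper we determine how much discontinuity the averaging principle tolerates. The obstruction is that the state carries information about the environment. When the rates oscillate with amplitude $\delta$ on a short length scale, the position within the pattern becomes correlated with the current regime. A rate which depends on that position then no longer sees the averaged environment. The extra drift can be as large as
\[
\delta\,\min\bigl\{1,\ \delta n^{-(1+\alpha)/2},\ \delta n^{-\alpha}\bigr\},
\]
and it competes with a restoring drift of order $n^\beta$. The two balance at $\delta=n^\kappa$, where
\begin{equation}\label{E-kappa}
\kappa=\max\Bigl\{1-\frac\alpha2,\ \frac34,\ \frac14+\frac\alpha2\Bigr\}.
\end{equation}

The result on exponential ergodicity is Theorem~\ref{T2.1}, which allows discontinuities of size $o(n^\kappa)$. Theorem~\ref{T2.2} shows that size $O(n^\kappa)$ can cause transience. Two thresholds follow. Discontinuities on the diffusion scale $n^\beta$ are always harmless precisely when $\alpha>\frac12$, and those on the fluid scale $n$ precisely when $\alpha>\frac32$. The second threshold is attained by a familiar policy. By Theorem~\ref{T3.1}, the assertion of \cite{APZ} is true for $\alpha>\frac32$, but for every $\alpha<\frac32$ it fails for a two-class queue that serves the class with more jobs.

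The results on steady-state approximations are Theorems~\ref{T2.3} and~\ref{T2.4}. The first identifies the steady-state limit for $\alpha>\frac12$. The second shows that for $\alpha\ge1$ the rate $n^{-1/2}$ of \cite{Gur,APZ} persists for drifts with no regularity at all. As a consequence, the minimal long-run average holding cost of a multiclass many-server queue, which is of order $\sqrt n$, differs from the value of the diffusion control problem by a bounded amount (Theorem~\ref{T3.2}). The gap obtained in \cite{ABP} is $o(\sqrt n)$. The best gap we know of for this model, even without modulation, is the one in \cite{AG}, which concerns a discounted criterion and grows like a power of $\log n$.

The usual method adds to a test function a corrector that solves the Poisson equation of the environment \cite{Kha,APZ}; see \cite{HG} for a recent use in queueing. That method differentiates the rates, so we use it as it stands only for their regular part. For the rough part we bound the dependence between the state and the environment by the entropy produced by the discontinuities. Estimates of this type go back to the theory of hydrodynamic limits \cite{GPV} and to regularity results for invariant measures of diffusions \cite{BR}, and they appear in the thermodynamics of information \cite{HE}. We turn such an estimate into a pointwise Lyapunov function by working in $\ell^p$, with $p$ at least of order $\sqrt n$. We also combine it with the generator comparison of \cite{Gur,BD}, where it takes the place of bounds on third derivatives. The counterexamples are related to flashing ratchets \cite{Rei}. It is well known that a scheduler who observes the environment can change the capacity of a system \cite{TE}. Our policies see only the numbers of jobs.

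\subsection{Organization of the paper}
Section~\ref{S2} contains the model and the general results. Section~\ref{S3} contains the example that proves Theorem~\ref{T2.2}, and the application to many-server queues. Theorem~\ref{T2.1} is proved in Section~\ref{S4}, and Theorems~\ref{T2.3} and~\ref{T2.4} in Section~\ref{S5}.

\subsection{Notation}
The coordinate vectors of $\RR^d$ are $e_i$, their sum is $e$, and $B_1(y)$ is the unit ball about $y$. We write $\nabla_zf(x)=f(x+z)-f(x)$ and $[f](y)=\sup_{B_1(y)}|\nabla^2f|$. The integral of $f$ with respect to a measure $\nu$ is $\nu(f)$. The letter $C$ denotes constants that do not depend on $n$ or on the scheduling policy. The index $n$ is often omitted.

\section{Model and Results}\label{S2}

Let $Q$ be an irreducible rate matrix on a finite set $\cK$, with invariant distribution $\pi$. For $g=(g_k)_{k\in\cK}$ we put $\bar g=\sum_k\pi_kg_k$. The deviation matrix $\Upsilon$ satisfies $Q\Upsilon g=\bar g-g$. Fix $\alpha>0$, and let
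\[
\omega=n^\alpha,\qquad \beta=\max\{\tfrac12,1-\tfrac\alpha2\},\qquad h=n^{-\beta}.
\]
We use repeatedly that
\begin{equation}\label{E-scal}
nh^2\le1\qquad\text{and}\qquad nh\le\sqrt\omega .
\end{equation}
Let $\cZ\subset\ZZ^d\setminus\{0\}$ be finite. For each $n$, let $(X^n,J^n)$ be an irreducible Markov chain on $\fX^n\times\cK$, where $\fX^n\subset\ZZ^d$, with generator
\[
\cL f(x,k)=\sum_{z\in\cZ}r_k(x,z)\nabla_zf(x,k)+\omega\sum_{\ell\in\cK}Q_{k\ell}f(x,\ell).
\]
The rates $r_k$ depend on $n$. Given $x^n_*\in\RR^d$, the scaled state and the averaged scaled drift are
\[
\hat x=h(x-x^n_*),\qquad \bar b(x)=h\sum_{z\in\cZ}z\,\bar r(x,z).
\]
The stationary distribution of the chain, when it exists, is denoted by $\bpi^n$.

\subsection{Exponential ergodicity}

We split the rates into a regular part $r^0$ and a rough part $r^1$.

\begin{hypothesis}\label{H1}
There are a constant $C_0$, numbers $\delta_n\in[\sqrt n,C_0n]$, and functions $r^0_k(\cdot,z)\colon\ZZ^d\to[0,\infty)$ such that, for all $k$ and $z$, the following hold.
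\begin{enumerate}
\item[(a)] $|r^0_k(x,z)-r^0_k(x',z)|\le C_0|x-x'|$ for all $x,x'\in\ZZ^d$.
\item[(b)] On $\fX^n$, the function $r^1=r-r^0$ satisfies $|r^1_k(x,z)|\le\delta_n\sqrt{r^0_k(x,z)/n}$.
\end{enumerate}
\end{hypothesis}

We set $r^1=0$ off $\fX^n$. Where the rates are of order $n$, part (b) says that $r^1$ is an arbitrary function of size $O(\delta_n)$. The rates grow at most linearly, so the chain does not explode. Let
\[
\Lambda(x)=1+n^{-1}\max_{k,z}r^0_k(x,z).
\]
The stability assumption involves a constant $K$, which accounts for the noise.

\begin{assumption}\label{A2.1}
There are $\cV\in C^2(\RR^d)$, with $\cV\ge1$ and $\cV(y)/|y|\to\infty$ as $|y|\to\infty$, and positive constants $C_1,C_2,C_3$ such that
\begin{align}
\Lambda(x)|\nabla\cV(\hat x)|+\Lambda(x)^2[\cV](\hat x)&\le C_3\cV(\hat x), && x\in\ZZ^d,\label{EA1}\\
\langle\bar b(x),\nabla\cV(\hat x)\rangle+K\Lambda(x)^2[\cV](\hat x)&\le C_1-C_2\cV(\hat x), && x\in\fX^n.\label{EA2}
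\end{align}
\end{assumption}

\begin{remark}\label{R2.1}
Suppose, as in \cite{APZ}, that $\Lambda(x)\le C(1+|x-x^n_*|/n)$, and that $\cV$ satisfies $(1+|y|)|\nabla\cV|+(1+|y|)^2[\cV]\le C\cV$. Then \eqref{EA1} holds, and
\[
\Lambda^2[\cV]\le C\bigl((1+|\hat x|)^{-2}+n^{2\beta-2}\bigr)\cV .
\]
So for every $K$ and all large $n$, \eqref{EA2} follows from $\langle\bar b,\nabla\cV\rangle\le C_1-C_2\cV$, with other constants. It follows equally from the Foster--Lyapunov inequality for the averaged chain that is assumed in \cite{APZ}. When $\Lambda$ is bounded, exponential functions $\cV$ are also allowed.
\end{remark}

The effect of the rough part is measured by
\begin{equation}\label{E-eps}
\epsilon_n=\eta_n\min\Bigl\{1,\frac{\delta_n}{\sqrt{n\omega}},\frac{\delta_n}{\omega}\Bigr\},
\qquad
\eta_n=\sup_{x,k,z}\,h\sqrt{\Lambda(x)}\,|r^1_k(x,z)|\,\frac{|\nabla\cV(\hat x)|}{\cV(\hat x)} .
\end{equation}
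By Hypothesis~\ref{H1}\,(b) and \eqref{EA1}, $\eta_n\le C_3h\delta_n$. Hence $\epsilon_n\to0$ if $\delta_n=o(n^\kappa)$, with $\kappa$ as in \eqref{E-kappa}.

\begin{theorem}\label{T2.1}
There is a constant $K$, depending only on $Q$, $\cZ$ and $C_0$, with the following property. Grant Hypothesis~\ref{H1} and Assumption~\ref{A2.1}. Then there are positive constants $\epsilon_0,n_0,C,R$, depending only on $Q,\cZ,\alpha,\cV$ and $C_0,\dots,C_3$, such that if $n\ge n_0$ and $\epsilon_n\le\epsilon_0$, then some function $\widehat\cV$ on $\fX^n\times\cK$ satisfies $1\le\widehat\cV\le C\cV(\hat x)$ and
\begin{equation}\label{ET2.1}
\cL\widehat\cV\le C\,\mathbf 1_{\{|\hat x|\le R\}}-\frac{C_2}2\,\widehat\cV-\frac{\cV(\hat x)}{4(1+|\hat x|)} .
\end{equation}
Consequently $(X^n,J^n)$ is exponentially ergodic, and $\bpi^n\bigl(\cV(\hat x)/(1+|\hat x|)\bigr)\le4C$. In particular, this holds for all large $n$ if $\delta_n=o(n^\kappa)$.
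\end{theorem}

If $\alpha>\frac32$, then $\kappa>1$, so that arbitrary rates of size $O(n)$ are covered. For all other $\alpha$ the order $o(n^\kappa)$ cannot be enlarged.

\begin{theorem}\label{T2.2}
For each $\alpha\in(0,\frac32]$ there is a model with $d=2$ and two regimes which satisfies Hypothesis~\ref{H1} with $\delta_n=n^\kappa$, satisfies Assumption~\ref{A2.1} for every $K$, and is transient for all large $n$.
\end{theorem}

\subsection{Steady-state approximations}

Here we replace Hypothesis~\ref{H1} by a condition on the size of the rates alone.

\begin{assumption}\label{A2.2}
The set $\cZ$ generates the group $\ZZ^d$. There are numbers $R_k(z)>0$ such that $\Xi_k=\sum_zzR_k(z)$ satisfies $\bar\Xi=0$, and
\[
|r_k(x,z)-nR_k(z)|\le C_0n^\beta(1+|\hat x|),\qquad x\in\fX^n .
\]
\end{assumption}

Let $\zeta=\Upsilon\Xi$. As in \cite{APZ}, the covariance matrix of the diffusion model is
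\begin{equation}\label{E-Sigma}
\Sigma^n=nh^2\sum_z\bar R(z)zz\T+\frac{n^2h^2}{\omega}\sum_k\pi_k\bigl(\Xi_k\zeta_k\T+\zeta_k\Xi_k\T\bigr).
\end{equation}
The second sum is the asymptotic covariance of the time integral of $\Xi$ along the environment, so it is positive semidefinite.

\begin{theorem}\label{T2.3}
Grant Assumption~\ref{A2.2}, and suppose that $\sup_n\bpi^n(|\hat x|^2)<\infty$. For each $u\in C^3_c(\RR^d)$,
\begin{equation}\label{ET2.3}
\Bigl|\bpi^n\Bigl(\langle\bar b(x),\nabla u(\hat x)\rangle+\tfrac12\tr\bigl(\Sigma^n\nabla^2u(\hat x)\bigr)\Bigr)\Bigr|\le C_u\,n^{\frac12-\min\{\alpha,1\}} .
\end{equation}
Suppose also that $\alpha>\frac12$ and that $\Sigma^n$ tends to a positive definite matrix $\Sigma$. Let $b$ be a Borel vector field of at most linear growth such that $\bar b(x_n)\to b(y)$ whenever $\hat x_n\to y$ and $y$ is outside a fixed Lebesgue null set. Then the law of $\hat x$ under $\bpi^n$ converges weakly to the unique invariant distribution of the diffusion with drift $b$ and covariance $\Sigma$.
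\end{theorem}

For $\alpha\le\frac12$ the model of Theorem~\ref{T2.2} satisfies Assumption~\ref{A2.2} and has an ergodic diffusion model, yet it has no steady state.

For $\alpha\ge1$ we have $h=n^{-1/2}$, and we can compare the two steady states directly. The \emph{cell} of $x\in\ZZ^d$ is $\hat x+h[-\frac12,\frac12)^d$, and $f_h(x)$ is the average of $f$ over this cell. Let $(X,J)$ have law $\bpi^n$, and given $(X,J)$, let $\widetilde X^n$ be uniform on the cell of $X$.

\begin{theorem}\label{T2.4}
Let $\alpha\ge1$, and grant Assumption~\ref{A2.2}. Let $b$ be a Borel vector field, which may depend on $n$, with
\begin{equation}\label{ET2.4A}
|b(y)|\le C_0(1+|y|)\ \text{ on }\RR^d,\qquad |b_h(x)-\bar b(x)|\le C_0h(1+|\hat x|)^2\ \text{ on }\fX^n .
\end{equation}
Put $\cA u=\langle b,\nabla u\rangle+\frac12\tr(\Sigma^n\nabla^2u)$. Suppose that $\cV\in C^2(\RR^d)$ tends to infinity at infinity, and that
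\begin{equation}\label{ET2.4B}
\cV\ge1,\qquad|\nabla\cV|\le C_0\cV,\qquad\cA\cV\le C_1-C_2\cV,\qquad\bpi^n\bigl((1+|\hat x|)^{18}\cV(\hat x)^4\bigr)\le C_3
\end{equation}
for positive constants $C_i$. Then the diffusion with generator $\cA$ has a unique invariant distribution $\nu$, and every Borel function $f$ with $|f|\le\cV$ satisfies
\[
\bigl|\Exp f(\widetilde X^n)-\nu(f)\bigr|\le Cn^{-1/2}.
\]
The constant $C$ depends only on $Q$, $\cZ$, the numbers $R_k(z)$, $\cV$ and $C_0,\dots,C_3$.
\end{theorem}

\section{Examples}\label{S3}

\begin{example}[A ratchet; proof of Theorem~\ref{T2.2}]\label{Ex3.1}
Let $\fX^n=\ZZ^2$, $x^n_*=0$, $\cK=\{-1,1\}$ and $Q_{k,-k}=1$. Let $W$ be the convolution of $\max\{|y_1|,|y_2|\}$ with a smooth probability density supported in the unit ball. It is convex, its first and second derivatives are bounded, and $\nabla W=e_2$ on the cone $\{y_2\ge|y_1|+2\}$. Put
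\[
M=\bigl\lceil8\max\{1,\sqrt{n/\omega}\}\bigr\rceil,\qquad\vartheta=2\pi/M,\qquad\delta'=\min\{n^\kappa/4,\ n\vartheta/2\}.
\]
For a small $\varrho>0$, define
\begin{align*}
r_k(x,\pm e_1)&=n\mp\varrho n^\beta\partial_1W(\hat x)\mp\delta'k\sin\vartheta x_1,\\
r_k(x,\pm e_2)&=n\mp\varrho n^\beta\partial_2W(\hat x)\pm\tfrac14n^\kappa k\cos\vartheta x_1 .
\end{align*}
Taking the last terms as $r^1$ gives Hypothesis~\ref{H1} with $\delta_n=n^\kappa$ and bounded $\Lambda$. These terms average to zero, so $\bar b=-2\varrho\nabla W$. By convexity, $\langle\nabla W(y),y\rangle\ge|y|/\sqrt2-2$. Hence, for any $K$, Assumption~\ref{A2.1} holds with $\cV(y)=\exp(\theta\sqrt{L^2+|y|^2})$, if $\theta$ is small and $L$ is large.

Consider the chain in which $\nabla W$ is replaced by $e_2$ everywhere. Then $(X_1\bmod M,J)$ is a finite irreducible chain. Let $\Exp$ denote its stationary expectation. Direct calculation gives
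\begin{align*}
\cL(k\cos\vartheta x_1)&=-\bigl(2\omega+2n(1-\cos\vartheta)\bigr)k\cos\vartheta x_1+2\delta'\sin\vartheta\,\sin^2\vartheta x_1,\\
\cL(\cos2\vartheta x_1)&=-2n(1-\cos2\vartheta)\cos2\vartheta x_1+2\delta'k\sin2\vartheta\,\sin\vartheta x_1\,\sin2\vartheta x_1 .
\end{align*}
The second identity gives $|\Exp\cos2\vartheta X_1|\le(\delta'/n)\cot\vartheta\le\frac12$, so that $\Exp\sin^2\vartheta X_1\ge\frac14$. Since $n\vartheta^2\le\omega$, the first then gives $\Exp[J\cos\vartheta X_1]\ge\delta'\sin\vartheta/(6\omega)$. By the law of large numbers, $X_2(t)/t$ converges almost surely to a constant that is at least
\[
\frac{n^\kappa\delta'\sin\vartheta}{12\,\omega}-2\varrho n^\beta .
\]
The first term is of exact order $n^\beta$ in each of the ranges $\alpha\le\frac12$, $\frac12\le\alpha\le1$ and $1\le\alpha\le\frac32$. So the limit is positive if $\varrho$ is small. Also $X_1(t)/t\to0$, by the symmetry $x_1\mapsto-x_1$. The modified chain is invariant under translations in $x_2$. If it starts high enough, then with positive probability it tends to infinity while its scaled state stays in the cone. On this event it agrees with the original chain, which is therefore transient.\qed
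\end{example}

\begin{example}[Markov-modulated multiclass many-server queues]\label{Ex3.2}
There are $d$ classes of jobs and $N=n+\lceil\varrho n^\beta\rceil$ servers. In regime $k$, class $i$ has arrival rate $n\lambda_i(k)>0$, service rate $\mu_i(k)>0$ and abandonment rate $\gamma_i(k)\ge0$. The loads $\rho_i=\bar\lambda_i/\bar\mu_i$ sum to one, and $x^n_*=n\rho$. A \emph{policy} is any map $q\colon\ZZ^d_+\to\ZZ^d_+$ with $q(x)\le x$ and $\langle e,q(x)\rangle=(\langle e,x\rangle-N)^+$. It specifies the numbers of waiting jobs. Thus the policies are the preemptive work-conserving Markov policies, and
\[
r_k(x,e_i)=n\lambda_i(k),\qquad r_k(x,-e_i)=\mu_i(k)\bigl(x_i-q_i(x)\bigr)+\gamma_i(k)q_i(x).
\]
The chain is irreducible under each policy. We consider two cases.
\begin{enumerate}
\item[(N)] There is no abandonment, and $\varrho>0$.
\item[(A)] $\bar\gamma_i>0$ for all $i$, and $\varrho\in\RR$.
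\end{enumerate}
A family of policies is \emph{uniformly stable} if \eqref{ET2.1} holds for all of them and all large $n$, with the same $\cV$ and the same constants.
\end{example}

\begin{theorem}\label{T3.1}
The following hold in Example~\ref{Ex3.2}.
\begin{enumerate}
\item[\textup{(a)}] The family of all policies is uniformly stable in case \textup{(N)} if $\alpha>\frac32$, and in case \textup{(A)} if $\alpha>1$.
\item[\textup{(b)}] In case \textup{(N)}, let $\alpha\le\frac32$ and $\delta_n=o(n^\kappa)$. The policies that agree with a static priority rule on $\{|x-n\rho|>\delta_n\}$ are uniformly stable.
\item[\textup{(c)}] In case \textup{(N)}, let $d=2$, $\cK=\{-1,1\}$, $Q_{k,-k}=1$, $\lambda_i\equiv\frac12$, $\mu_1(k)=1+\frac k2$ and $\mu_2(k)=1-\frac k2$. Give priority to class $1$ if $x_1>x_2$, and to class $2$ otherwise. The chain is transient for all large $n$ if $\alpha<\frac32$, and also if $\alpha=\frac32$ and $\varrho<\frac1{12}$.
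\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varrho_n=h(N-n)$. Then $\bar b(x)=b(\hat x,hq(x))$, where
\begin{equation}\label{E-bq}
b_i(y,v)=-\bar\mu_iy_i+(\bar\mu_i-\bar\gamma_i)v_i\qquad\text{for }v\in\RR^d_+\text{ with }\langle e,v\rangle=(\langle e,y\rangle-\varrho_n)^+ .
\end{equation}
We first find Lyapunov functions that work for all such $(y,v)$.

In case (N) we use a function of the type introduced in \cite{AHP}. Let $\Psi$ be smooth, with $\Psi'=1$ on $[0,\infty)$, $\Psi'=-1$ on $(-\infty,-L]$ and $0\le\Psi''\le3/L$. Put $W(y)=\sum_i\Psi(y_i)/\bar\mu_i$. Then
\[
\langle b,\nabla W\rangle\le(\langle e,y\rangle-\varrho_n)^+-\sum_iy_i\Psi'(y_i).
\]
If $\langle e,y\rangle\ge\varrho_n$, the right side equals $-\varrho_n+\sum_iy_i(1-\Psi'(y_i))\le-\varrho$. Otherwise it is at most $2dL-|y|$. The function $\cV=e^{\theta(W-\min W)}$ satisfies $[\cV]\le C(\theta^2+\theta/L)\cV$ for $\theta\le1$. So for any $K$, Assumption~\ref{A2.1} holds for large $L$ and all small $\theta$, provided that $\Lambda$ is bounded.

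In case (A), let $\theta=\min_i\min\{\bar\gamma_i/\bar\mu_i,\bar\mu_i/\bar\gamma_i\}$. For $\tau>0$, put
\[
W(y)=\sum_i\frac1{2\bar\mu_i}\Bigl((1-\theta)y_i+(1+\theta)\sqrt{y_i^2+\tau^2(1+|y|^2)}\Bigr).
\]
Then $\bar\mu_i\partial_iW=w_i+O(\tau)$, where $w_i\in[-\theta,1]$ and $w_iy_i\ge y_i^++\theta y_i^--\tau(1+|y|)$. Our choice of $\theta$ gives $(1-\bar\gamma_i/\bar\mu_i)w_i\le1-\theta$. Therefore
\[
\langle b,\nabla W\rangle\le-\sum_i(y_i^++\theta y_i^-)+(1-\theta)\langle e,v\rangle+C\tau(1+|y|)\le C-(\theta-C\tau)|y| .
\]
Fix $\tau$ small. The function $W$ is comparable to $1+|y|$, and $|\nabla W|+(1+|y|)|\nabla^2W|\le C$. By Remark~\ref{R2.1}, Assumption~\ref{A2.1} holds with $\cV=(W/\min W)^j$, for any $j\ge2$, provided that $\Lambda\le C(1+|x-n\rho|/n)$.

(a) Take $r^0_k(x,e_i)=n\lambda_i(k)$ and $r^0_k(x,-e_i)=n\rho_i\mu_i(k)+\gamma_i(k)(x_i-n\rho_i)^+$. Then $\Lambda$ satisfies the bounds just required, $r^0\ge n/C$, and
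\[
r^1_k(x,-e_i)=\bigl(\mu_i(k)-\gamma_i(k)\bigr)\bigl(x_i-q_i(x)-n\rho_i\bigr)-\gamma_i(k)(x_i-n\rho_i)^- .
\]
Hence $|r^1|\le C\min\{n,n^\beta(1+|\hat x|)\}$, and Hypothesis~\ref{H1} holds with $\delta_n=Cn$. This is $o(n^\kappa)$ if $\alpha>\frac32$. In case (A) we have $|\nabla\cV|\le C\cV/(1+|y|)$. With $t=n^{\beta-1}(1+|\hat x|)$, this gives $\eta_n\le C\sup_{t>0}\sqrt{1+t}\,\min\{1,1/t\}\le C$. So $\epsilon_n\le Cn^{1-\alpha}$. In both cases Theorem~\ref{T2.1} applies.

(b) Let $r^0$ be the rates under the static priority rule, evaluated at $x^+$. They are Lipschitz and $O(n)$. On the ball $\{|x-n\rho|\le\delta_n\}$ they are at least $n/C$, and $|r^1|\le C\delta_n$. Off this ball $r^1=0$. Apply Theorem~\ref{T2.1}.

(c) When $x_1,x_2\ge N$, all servers work on the class that has priority. Consider the chain on $\ZZ^2\times\cK$ that uses these rates everywhere. Let $(G,S)=(X_1-X_2-1,J)$ if $X_1>X_2$, and $(G,S)=(X_2-X_1,-J)$ otherwise. The total service rate is $N(1+S/2)$, and $(G,S)$ is a Markov chain on $\ZZ_+\times\{-1,1\}$ with the following transitions. The sign $S$ flips at rate $\omega$, and $G$ increases at rate $n/2$. When $S=\pm1$, an event of rate $D_\pm=\frac n2+N(1\pm\frac12)$ decreases $G$ if $G\ge1$, and flips $S$ if $G=0$.

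Since $D_\pm>n/2$, this chain is positive recurrent. In steady state, let $j_\pm=D_\pm\mathbb P(G=0,S=\pm1)$. Balancing the flips of $S$ and the steps of $G$ gives
\begin{equation}\label{E-j}
\omega\,\Exp S=-(j_+-j_-),\qquad j_++j_-=N\bigl(1+\tfrac12\Exp S\bigr)\ge N/2 .
\end{equation}
The functions $a_\pm=(1-s)(D_\pm/s-n/2)$ decrease from $\infty$ to $0$ as $s$ runs through $(0,1)$. Choose $s$ so that $1/a_++1/a_-=1/\omega$, and let $F(g,\pm1)=\pm a_\mp s^g$. The generator of $(G,S)$ applied to $F$ vanishes for $g\ge1$, and equals $\mp D_\pm(a_\pm+a_\mp/s)$ at $(0,\pm1)$. Hence $j_+(sa_++a_-)=j_-(sa_-+a_+)$, which gives
\[
\frac{j_+-j_-}{j_++j_-}=\frac{1-s}{1+s}\cdot\frac{a_+-a_-}{a_++a_-}=\frac{1-s}{1+s}\cdot\frac{N}{2N+n(1-s)}\ge\frac{\omega}{3(\omega+2N)} .
\]
The inequality uses $n\le N$ and $(1-s)/s\ge a_-/D_-\ge\omega/N$. By \eqref{E-j} and the law of large numbers, almost surely
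\[
\lim_{t\to\infty}\frac{X_1(t)+X_2(t)}{t}=n-N\bigl(1+\tfrac12\Exp S\bigr)\ge\frac{N^2}{12(\omega+2N)}-\lceil\varrho n^\beta\rceil .
\]
Under the stated conditions this is positive for large $n$. Since $G(t)/t\to0$, both coordinates tend to infinity. The chain is invariant under translation by $(1,1)$. If it starts far enough along the diagonal, then with positive probability it never leaves $\{x_1,x_2\ge N\}$. On this event it agrees with the queue.
\end{proof}

We turn to optimal scheduling. Assumption~\ref{A2.2} holds in Example~\ref{Ex3.2}, with $R_k(e_i)=\lambda_i(k)$ and $R_k(-e_i)=\rho_i\mu_i(k)$. A \emph{control} is a Borel map $v\colon\RR^d\to\RR^d_+$ with $\langle e,v(y)\rangle=(\langle e,y\rangle-\varrho_n)^+$. Let $\nu_v$ be the invariant distribution of the diffusion with drift $b(y,v(y))$ and covariance $\Sigma^n$. For $c\in\RR^d_+$, the optimal long-run average holding costs are
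\[
\mathcal J^n_*=\inf_q\bpi^n\bigl(\langle c,q\rangle\bigr),\qquad\widehat{\mathcal J}^n_*=\inf_v\nu_v\bigl(\langle c,v\rangle\bigr).
\]

\begin{theorem}\label{T3.2}
Suppose that \textup{(N)} holds and $\alpha>\frac32$, or that \textup{(A)} holds and $\alpha>1$. Then, for all large $n$,
\[
\bigl|\mathcal J^n_*-\sqrt n\,\widehat{\mathcal J}^n_*\bigr|\le C .
\]
The policy obtained by rounding the cell averages of an $n^{-1/2}$-optimal control has cost at most $\mathcal J^n_*+C$.
\end{theorem}

The unmodulated queue is the case in which $\cK$ has one element. There $\alpha$ plays no role, and we may take $\alpha=2$.

\begin{proof}
Call $q$ and $v$ \emph{matched} if $|hq(x)-v_h(x)|\le Ch(1+|\hat x|)^2$ on $\ZZ^d_+$. Every policy has a matched control. Indeed, on the cell of $x$, divide $(\langle e,y\rangle-\varrho_n)^+$ among the classes in proportion to $q(x)$; on the cells where $q$ is zero or undefined, assign it to class $1$.

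Conversely, let $v$ be a control. There is $q(x)\in\ZZ^d_+$ with $\langle e,q(x)\rangle=(\langle e,x\rangle-N)^+$ and $|q(x)-v_h(x)/h|\le C$. It satisfies $q(x)\le x$ when $|\hat x|\le c_0\sqrt n$, for a small constant $c_0$. Elsewhere use a static priority rule. There $|hq|+|v_h|\le C(1+|\hat x|)\le Ch(1+|\hat x|)^2$, so $q$ is matched to $v$.

For a matched pair, the drift $b(y,v(y))$ satisfies \eqref{ET2.4A}. The Lyapunov functions in the proof of Theorem~\ref{T3.1} satisfy $\cA\cV\le C_1-C_2\cV$ for all controls, if $K$ is taken large. Theorem~\ref{T3.1}\,(a) gives the moment bound in \eqref{ET2.4B} uniformly in $q$. In case (N), apply it with an admissible $\theta$ and use $\theta/5$ in \eqref{ET2.4B}. In case (A), apply it with $j=27$ and use $j=2$ in \eqref{ET2.4B}. Theorem~\ref{T2.4} now gives
\[
h\,\bpi^n\bigl(\langle c,q\rangle\bigr)=\Exp\bigl\langle c,v(\widetilde X^n)\bigr\rangle+O(h)=\nu_v\bigl(\langle c,v\rangle\bigr)+O(h),
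\]
uniformly over matched pairs. Both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{T2.1}}\label{S4}

Write $\xi=(x,k)$, and let $m$ be the measure on $\ZZ^d\times\cK$ with $m(x,k)=\pi_k$. The \emph{reference rates} $c^0(\xi,\xi')$ equal $r^0_k(x,z)$ if $\xi'=(x+z,k)$, equal $\omega Q_{k\ell}$ if $\xi'=(x,\ell)$ with $\ell\ne k$, and vanish otherwise. For $\varphi\ge0$ with $m(\varphi^2)=1$, put
\[
\Exp_\varphi[g]=m(\varphi^2g),\qquad\cD(\varphi)=\sum_{\xi,\xi'}m(\xi)c^0(\xi,\xi')\bigl(\varphi(\xi')-\varphi(\xi)\bigr)^2 .
\]
Let $\dv(x,k)=\sum_z\bigl(r^0_k(x-z,z)-r^0_k(x,z)\bigr)$, which is bounded by Hypothesis~\ref{H1}\,(a). The next two lemmas use only that part of the hypothesis.

\begin{lemma}\label{L4.1}
Let $c(\xi,\xi')$ be nonnegative rates that vanish where $c^0$ does, and let $\chi(\xi)=\sum_{\xi'}(c-c^0)^2/c^0$, with $0/0=0$. If $\Exp_\varphi[\Lambda+\chi]<\infty$, then
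\[
2\sum_{\xi,\xi'}m(\xi)c(\xi,\xi')\varphi(\xi)\bigl(\varphi(\xi')-\varphi(\xi)\bigr)\le\Exp_\varphi[\dv+2\chi]-\tfrac12\cD(\varphi).
\]
\end{lemma}

\begin{proof}
With $s=\varphi(\xi)$ and $t=\varphi(\xi')$,
\begin{align*}
2cs(t-s)&=c^0(t^2-s^2)-c^0(t-s)^2+2(c-c^0)s(t-s)\\
&\le c^0(t^2-s^2)-\tfrac12c^0(t-s)^2+2s^2(c-c^0)^2/c^0 .
\end{align*}
Multiply by $m(\xi)$ and sum. In the first term the switches contribute zero, because $\pi Q=0$. The jumps contribute $\Exp_\varphi[\dv]$.
\end{proof}

The values of $c(\xi,\cdot)$ play no role where $\varphi(\xi)=0$. So we may apply the lemma to rates defined on $\fX^n\times\cK$, if $\varphi$ vanishes off that set.

\begin{lemma}\label{L4.2}
Let $\Exp_\varphi[\Lambda]<\infty$, and write $\cD=\cD(\varphi)$.
\begin{enumerate}
\item[\textup{(a)}] If $|g|\le1$ and $\bar g(x)=0$ for all $x$, then $|\Exp_\varphi[g]|\le C\min\{1,\sqrt{\cD/\omega}\}$.
\item[\textup{(b)}] If $|G|\le\Lambda^{-1/2}$, then $\bigl|\Exp_\varphi\bigl[\sum_zr^0_k(x,z)\nabla_zG\bigr]\bigr|\le C(1+\sqrt{n\cD})$.
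\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q$ is irreducible,
\begin{equation}\label{E-reg}
\sum_x\bigl(\varphi(x,k)-\varphi(x,\ell)\bigr)^2\le C\cD/\omega\qquad\text{for all }k,\ell\in\cK .
\end{equation}
For any fixed $\ell$, we have $\Exp_\varphi[g]=\sum_{x,k}\pi_kg(x,k)\bigl(\varphi(x,k)^2-\varphi(x,\ell)^2\bigr)$. So (a) follows from the Cauchy--Schwarz inequality.

For (b), fix $z$ and $k$, and omit them from the arguments. Summation by parts gives
\[
\sum_x\varphi^2r^0\nabla_zG=-\sum_xG(x+z)\Bigl(r^0(x)\nabla_z(\varphi^2)(x)+\varphi(x+z)^2\nabla_zr^0(x)\Bigr).
\]
The second term contributes $O(1)$. Since $\Lambda(x+z)$ and $\Lambda(x)$ are comparable, $|G(x+z)|\sqrt{r^0(x)}\le C\sqrt n$. By the Cauchy--Schwarz inequality, the first term contributes at most $C\sqrt{n\cD}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
Write $\delta=\delta_n$, $\eta=\eta_n$ and $\cI=\delta^2/n\ge1$. Let $V(x)=\cV(\hat x)$, and evaluate derivatives of $\cV$ at $\hat x$. Note that $|r^1|\le\delta\sqrt\Lambda$ and $r\le(1+C_0)n\Lambda$.

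\smallskip
\emph{Step 1: a first corrector.} For $j=0,1$, let
\[
g^j_k(x)=h\sum_zr^j_k(x,z)\langle z,\nabla\cV\rangle,\qquad\psi^j=\Upsilon g^j .
\]
By \eqref{EA1}, \eqref{E-eps} and Hypothesis~\ref{H1}\,(a),
\begin{equation}\label{E-psi}
|\psi^0|\le CnhV,\qquad|g^1|+|\psi^1|\le\frac{C\eta V}{\sqrt\Lambda},\qquad|\nabla_z\psi^0|\le C'\bigl(h|\nabla\cV|+nh^2\Lambda[\cV]\bigr),
\end{equation}
where $C'$ depends only on $Q$, $\cZ$ and $C_0$. Define
\[
U=V+\omega^{-1}\psi^0\quad\text{if }\alpha\le1,\qquad U=V+\omega^{-1}(\psi^0+\psi^1)\quad\text{if }\alpha>1 .
\]
Recall that $\eta\le Ch\delta\le Cnh$, so that $\eta/\omega\le Ch$ if $\alpha>1$. From \eqref{E-scal} and \eqref{E-psi} we obtain, for large $n$,
\begin{equation}\label{E-U}
\Bigl|\frac UV-1\Bigr|\le\frac C{\sqrt\omega},\qquad\frac{|\nabla_zU|}U\le\frac{Ch}{\sqrt\Lambda} .
\end{equation}
Taylor's formula gives $\sum_zr\nabla_zV=g^0+g^1+O(nh^2\Lambda[\cV])$. Also $Q\psi^j=\bar g^j-g^j$ and $\bar g^0+\bar g^1=\langle\bar b,\nabla\cV\rangle$. We bound $\omega^{-1}\sum_zr\nabla_z\psi^0$ by \eqref{E-scal} and \eqref{E-psi}. This yields
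\[
\cL U\le\langle\bar b,\nabla\cV\rangle+K\Lambda^2[\cV]+C\omega^{-1/2}V+E,
\]
with $K$ depending only on $Q$, $\cZ$ and $C_0$, and with
\[
E=g^1-\bar g^1\quad\text{if }\alpha\le1,\qquad E=\omega^{-1}\sum_zr\nabla_z\psi^1\quad\text{if }\alpha>1 .
\]
This is the constant $K$ of the theorem. By \eqref{EA2} and \eqref{E-U},
\begin{equation}\label{E-LU}
\frac{\cL U}U\le\frac{2C_1}V-C_2+\frac C{\sqrt\omega}+\frac EU .
\end{equation}
The last term need not be small pointwise. We show next that it is small on average.

\smallskip
\emph{Step 2: the rough term.} Let $c(\xi,\xi')$ be the transition rate of $(X^n,J^n)$ from $\xi$ to $\xi'$, multiplied by $U(\xi')/U(\xi)$. Define $\chi$ as in Lemma~\ref{L4.1}. By \eqref{E-U}, the switches contribute at most $C$ to $\chi$. Since $r^2/r^0\le2r^0+2\cI\le Cn\Lambda$, each jump contributes at most
\[
\frac{2(r^1)^2}{r^0}+\frac{2r^2}{r^0}\cdot\frac{Ch^2}\Lambda\le2\cI+Cnh^2 .
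\]
Thus $\chi\le C\cI$. We claim that, for finitely supported $\varphi\ge0$ on $\fX^n\times\cK$ with $m(\varphi^2)=1$,
\begin{equation}\label{E-E}
\Exp_\varphi[E/U]\le C\epsilon_n\bigl(1+\sqrt{\cD(\varphi)/\cI}\bigr).
\end{equation}

Suppose that $\alpha\le1$. Then $\epsilon_n=\eta\min\{1,\sqrt{\cI/\omega}\}$. By \eqref{E-U}, $E/U$ differs from $E/V$ by at most $C\eta/\sqrt\omega\le C\epsilon_n$. Lemma~\ref{L4.2}\,(a) bounds $\Exp_\varphi[E/V]$ by $C\eta\min\{1,\sqrt{\cD/\omega}\}$, and \eqref{E-E} follows.

Suppose that $\alpha>1$. Then $\epsilon_n=\eta\delta/\omega$ for large $n$. Put $G=\psi^1/U$, so that $|G|\le C\eta/\sqrt\Lambda$, and write $c_z=c((x,k),(x+z,k))$. Since $\chi\le C\cI$, we have $|c_z-r^0|+|r-r^0|\le C\delta\sqrt\Lambda$. Hence
\[
\frac{\omega E}U=\sum_z\bigl(c_zG(x+z,k)-rG(x,k)\bigr)=\sum_zr^0\nabla_zG+O(\eta\delta).
\]
Lemma~\ref{L4.2}\,(b) now gives \eqref{E-E}, because $\sqrt{n\cD}=\delta\sqrt{\cD/\cI}$.

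\smallskip
\emph{Step 3: dissipativity in $\ell^p$.} Let $\epsilon=\max\{\epsilon_n,n^{-1/2}\}$ and $p=\cI/\epsilon$. We have $\epsilon_n\le Ch\delta^2/\sqrt{n\omega}\le C\cI/\sqrt n$, by \eqref{E-scal}. So $p\ge\sqrt n/C$. Define the operator
\[
T\phi=\frac{\cL(U\phi)}U-\frac{2C_1}V\,\phi+\frac{C_2}2\,\phi,
\]
and note that
\[
\frac{\cL(U\phi)}U(\xi)=\phi(\xi)\frac{\cL U}U(\xi)+\sum_{\xi'}c(\xi,\xi')\bigl(\phi(\xi')-\phi(\xi)\bigr).
\]
Let $\phi\ge0$ be finitely supported in $\fX^n\times\cK$, with $m(\phi^p)=1$, and put $\varphi=\phi^{p/2}$. For $p\ge2$, convexity gives
\[
p\,\phi(\xi)^{p-1}\bigl(\phi(\xi')-\phi(\xi)\bigr)\le2\varphi(\xi)\bigl(\varphi(\xi')-\varphi(\xi)\bigr).
\]
We combine this with Lemma~\ref{L4.1}, \eqref{E-LU} and \eqref{E-E}. With $t=\sqrt{\cD(\varphi)/\cI}$, we get
\[
m(\phi^{p-1}T\phi)\le-\frac{C_2}2+\frac C{\sqrt\omega}+C\epsilon(1+t)+\epsilon\Bigl(C-\frac{t^2}2\Bigr)\le-\frac{C_2}2+\frac C{\sqrt\omega}+C\epsilon .
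\]
Choose $\epsilon_0$ small and $n_0$ large. By homogeneity, every finitely supported $\phi\ge0$ then satisfies
\begin{equation}\label{E-diss}
m(\phi^{p-1}T\phi)\le-\tfrac14C_2\,m(\phi^p).
\end{equation}

\smallskip
\emph{Step 4: the Lyapunov function.} Let $F\subset\fX^n\times\cK$ be finite, and let $T_F$ be the restriction of the matrix $T$ to $F$. Its off-diagonal entries are nonnegative. By the Perron--Frobenius theorem, the largest real part of an eigenvalue of $T_F$ is itself an eigenvalue, with a nonnegative eigenvector. It is negative by \eqref{E-diss}. With $w=(1+|\hat x|)^{-1}$, the function $\phi_F=\int_0^\infty e^{tT_F}w\,\D t$ is therefore finite and nonnegative, increases with $F$, and solves $T\phi_F=-w$ on $F$. By \eqref{E-diss} and H\"older's inequality,
\[
\tfrac14C_2\|\phi_F\|_{\ell^p(m)}\le\|w\|_{\ell^p(m)}\le(Ch^{-d})^{1/p}\le2
\]
for large $n$, because $p\ge\sqrt n/C$. Hence $\sup\phi_F\le C$.

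As $F$ increases to the whole state space, $\phi_F$ increases to a function $\phi$ with $0\le\phi\le C$ and $T\phi=-w$. Since $V/2\le U\le2V$, the function $\widehat\cV=1+U\phi$ satisfies $1\le\widehat\cV\le CV$ and
\[
\cL\widehat\cV=\Bigl(\frac{2C_1}V-\frac{C_2}2\Bigr)U\phi-wU\le C-\frac{C_2}2\,\widehat\cV-\frac12wV .
\]
This gives \eqref{ET2.1}, because $\cV(y)/(1+|y|)\to\infty$. The set $\{|\hat x|\le R\}$ is finite, and the chain is irreducible. So exponential ergodicity follows from the drift criterion of \cite{DMT}. The moment bound follows from Dynkin's formula and Fatou's lemma.
\end{proof}

\section{Proofs of Theorems~\ref{T2.3} and~\ref{T2.4}}\label{S5}

In this section the regular part of the rates is $r^0_k(x,z)=nR_k(z)$, so that $\dv=0$. We keep the notation $r^1=r-r^0$, with $r^1=0$ off $\fX^n$. Write $\bpi^n=\varphi^2m$, with $\varphi\ge0$.

\begin{lemma}\label{L5.1}
Under Assumption~\ref{A2.2}, $\cD(\varphi)\le Cn^{2\beta-1}\bpi^n(1+|\hat x|^2)$.
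\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $c$ denote the transition rates of the chain, and let $\varphi_\tau=\sqrt{\varphi^2+\tau}$ for $\tau>0$. The function $\log\varphi_\tau$ is bounded, and the total jump rate is integrable. Hence $\bpi^n(\cL\log\varphi_\tau)=0$. Since $\log t\le t-1$,
\[
0\le\sum_{\xi,\xi'}m(\xi)c(\xi,\xi')\varphi(\xi)^2\Bigl(\frac{\varphi_\tau(\xi')}{\varphi_\tau(\xi)}-1\Bigr).
\]
The terms are dominated by $2m(\xi)c(\xi,\xi')(\varphi(\xi)^2+\varphi(\xi')^2)$, which is summable. Letting $\tau\downarrow0$ shows that the left side in Lemma~\ref{L4.1} is nonnegative. So $\cD(\varphi)\le4\bpi^n(\chi)$. By Assumption~\ref{A2.2}, $\chi\le Cn^{2\beta-1}(1+|\hat x|)^2$.
\end{proof}

For a function $u$ on $\RR^d$, let
\[
u^\sharp(y,k)=u(y)+\frac{nh}\omega\langle\zeta_k,\nabla u(y)\rangle,\qquad b_k(x)=h\sum_zz\,r^1_k(x,z).
\]
The $\pi$-average of $b_k$ is $\bar b$, because $\bar\Xi=0$. Fix $\upsilon\in[-\frac12,\frac12)^d$, and regard $u^\sharp$ as a function of $(x,k)$ through $y=\hat x+h\upsilon$. Since $Q\zeta=-\Xi$, the terms $nh\langle\Xi_k,\nabla u\rangle$ cancel in $\cL u^\sharp$. Taylor's formula gives
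\begin{equation}\label{E-exp}
\cL u^\sharp=\langle b_k,\nabla u(y)\rangle+\sum_z\Bigl(R_k(z)+\frac{r^1_k(x,z)}n\Bigr)\int_0^1\Bigl\langle z,\nabla^2u(y+thz)\Bigl(nh^2(1-t)z+\frac{n^2h^2}\omega\zeta_k\Bigr)\Bigr\rangle\,\D t .
\end{equation}
No derivative of the rates appears here. Moreover,
\begin{equation}\label{E-size}
|b_k|\le C(1+|\hat x|),\qquad|r^1|/n\le Cn^{\beta-1}(1+|\hat x|).
\end{equation}
Dropping $r^1/n$ and the shift $thz$ in \eqref{E-exp}, and averaging in $k$ with respect to $\pi$, turns the right side into $\langle\bar b,\nabla u\rangle+\frac12\tr(\Sigma^n\nabla^2u)$. It remains to estimate the errors in these three operations.

\begin{proof}[Proof of Theorem~\ref{T2.3}]
Take $\upsilon=0$. We have $\bpi^n(\cL u^\sharp)=0$. By \eqref{E-scal} and \eqref{E-size}, the first two operations change this integral by $O(n^{\beta-1}+h)$. The function that remains is bounded. By Lemmas~\ref{L4.2}\,(a) and~\ref{L5.1}, averaging it in $k$ changes its integral by $O(n^{\beta-(1+\alpha)/2})$. Each of these errors is $O(n^{1/2-\min\{\alpha,1\}})$, which proves \eqref{ET2.3}.

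For the second assertion we use two facts from \cite[Chapters 1, 4 and 5]{BKRS}. Let $b^*$ be Borel with at most linear growth, and let $\nu$ be a probability measure with
\[
\nu\bigl(\langle b^*,\nabla u\rangle+\tfrac12\tr(\Sigma\nabla^2u)\bigr)=0\qquad\text{for all }u\in C_c^\infty(\RR^d).
\]
Then $\nu$ is absolutely continuous, and it is the unique invariant distribution of the corresponding diffusion.

The laws of $\hat x$ under $\bpi^n$ are tight. Let $\nu$ be a limit point. Along a further subsequence, the images of the vector measures $\bar b\,\bpi^n$ converge vaguely to $b^*\nu$, with $|b^*|\le C(1+|y|)$. By \eqref{ET2.3}, $\nu$ solves the equation above, so it is absolutely continuous. The extended continuous mapping theorem then shows that $b^*=b$ almost everywhere with respect to $\nu$. This identifies $\nu$.
\end{proof}

The next lemma collects standard facts on nondegenerate diffusions, in the uniform form that we need.

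\begin{lemma}\label{L5.2}
Under the hypotheses of Theorem~\ref{T2.4}, the diffusion has a unique invariant distribution $\nu$. For Borel $f$ with $|f|\le\cV$, there is a function $u$, in $W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$, such that $\cA u=f-\nu(f)$ almost everywhere and
\[
|u(y)|+|\nabla u(y)|\le C(1+|y|)\cV(y),\qquad\|\nabla^2u\|_{L^{4d}(B_1(y))}\le C(1+|y|)^2\cV(y).
\]
\end{lemma}

\begin{proof}
For $\alpha\ge1$ the matrices $\Sigma^n$ are bounded and uniformly positive definite. The drift is bounded on each ball by \eqref{ET2.4A}. Stop the diffusion on leaving a larger ball and apply Girsanov's theorem. Together with the Gaussian lower bound for killed diffusions with bounded drift, this shows that the time-one transition probabilities from any given ball dominate a fixed multiple of Lebesgue measure on the unit ball. The multiple does not depend on $n$ or $b$.

This minorization and the inequality $\cA\cV\le C_1-C_2\cV$ are the hypotheses of Harris' theorem \cite{HM}, whose constants depend only on those in the hypotheses. So $\nu$ exists and is unique, and the semigroup satisfies $|P_tf-\nu(f)|\le Ce^{-t/C}\cV$. The function $u=-\int_0^\infty(P_tf-\nu(f))\,\D t$ satisfies $|u|\le C\cV$, and it is a strong solution of the Poisson equation (see \cite[Chapters 2 and 3]{ABG}).

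Rescale a ball of radius $(1+|y|)^{-1}$ about $y$ to unit size. The drift becomes uniformly bounded, and $\cV$ varies by a bounded factor on the ball. The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} with $p=4d$, and Sobolev's embedding, give the bound on $\nabla u$. Covering $B_1(y)$ by such balls gives the bound on $\nabla^2u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.4}]
Let $\fp_k$ equal $h^{-d}\varphi(x,k)^2$ on the cell of $x$. This is the density of $\widetilde X^n$ given $J=k$, and $\fp=\sum_k\pi_k\fp_k$ is the density of $\widetilde X^n$. Since $\beta=\frac12$, Lemma~\ref{L5.1} gives $\cD(\varphi)\le C$.

The part of $\cD$ due to the jumps shows that $\sum_x(\nabla_z\varphi)^2\le Ch^2$ for $z\in\cZ$. As $\cZ$ generates $\ZZ^d$, the same holds for $z$ in any bounded subset of $\ZZ^d$. We combine this with \eqref{E-reg} and $\omega\ge n$. For all $k$ and all $|w|\le h\max\{1,\max_{\cZ}|z|\}$, we obtain
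\begin{equation}\label{E-shift}
\bigl\|\sqrt{\fp_k(\cdot-w)}-\sqrt\fp\,\bigr\|_{L^2}\le Ch .
\end{equation}
In particular, $\|\fp_k(\cdot-he_i)-\fp_k\|_{L^1}\le Ch$. Since $\fp_k$ is constant on cells, its total variation is at most $C$. Sobolev's inequality gives $\|\fp_k\|_{L^{d/(d-1)}}\le C$, where the exponent is $\infty$ if $d=1$.

Let $u$ be as in Lemma~\ref{L5.2}, and put
\[
H=(1+|y|)^2\bigl(|\nabla u|+|\nabla^2u|\bigr),\qquad\Omega=(1+|y|)^{18}\cV^4 .
\]
Summing the bounds of Lemma~\ref{L5.2} over unit cubes gives $\|H^4/\Omega\|_{L^d}\le C$. For $w$ as above, \eqref{ET2.4B} and H\"older's inequality then give
\begin{equation}\label{E-H}
\Bigl(\int H^2\,\fp_k(\cdot-w)\Bigr)^2\le\Bigl(\int\Omega\,\fp_k(\cdot-w)\Bigr)\,\|H^4/\Omega\|_{L^d}\,\|\fp_k\|_{L^{d/(d-1)}}\le C .
\end{equation}
By \eqref{E-shift}, \eqref{E-H} and the Cauchy--Schwarz inequality, every Borel $F$ with $|F|\le H$ satisfies
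\begin{equation}\label{E-F}
\Bigl|\int F(y+w)\fp_k(y)\,\D y-\int F(y)\fp(y)\,\D y\Bigr|\le Ch .
\end{equation}

For each $\upsilon$ we have $\bpi^n(\cL u^\sharp)=0$; the required integrability follows from Lemma~\ref{L5.2} and \eqref{ET2.4B}. Since $u\in W^{2,p}_{\mathrm{loc}}$, formula \eqref{E-exp} holds for almost every $\upsilon$. Integrating over $\upsilon$ shows that the right side of \eqref{E-exp} integrates to zero against $\pi_k\fp_k(y)\,\D y$. Here $b_k$, $\bar b$ and $r^1$ are regarded as constant on cells.

By \eqref{E-size} and \eqref{E-H}, the terms with $r^1/n$ contribute $O(h)$. In every other term, \eqref{E-F} lets us remove the shift and replace $\fp_k$ by $\fp$, at a cost $O(h)$. Hence
\[
\int\Bigl(\langle\bar b,\nabla u\rangle+\tfrac12\tr(\Sigma^n\nabla^2u)\Bigr)\fp=O(h).
\]
By \eqref{ET2.4A} and \eqref{E-H}, we may replace $\bar b$ by $b_h$ at a cost $O(h)$. Finally, $b-b_h$ has mean zero on each cell, and $\fp$ is constant there. Poincar\'e's inequality on the cells gives
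\[
\Bigl|\int\langle b-b_h,\nabla u\rangle\fp\Bigr|=\Bigl|\int\bigl\langle b-b_h,\nabla u-(\nabla u)_h\bigr\rangle\fp\Bigr|\le Ch\int H\fp\le Ch .
\]
Therefore $\Exp f(\widetilde X^n)-\nu(f)=\int(\cA u)\,\fp=O(h)$.
\end{proof}

\end{document}
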